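\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problm}[thm]{Problem}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{problem}{\begin{Problm}\rm}{\end{Problm}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cL}{{\mathfrak L}}
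\newcommand{\cm}{{\mathfrak m}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\sh}{\sharp}
\newcommand{\Lau}[1]{\F_p(\!(#1)\!)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\begin{document}
\begin{center}
{\Large\bf Recognizing Simple Algebraic Groups\\[1mm]
over Local Fields without Charts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Let $G$ be a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group. We show that $G$ is a simple algebraic group over a local field if and only if it has a strongly central filtration of finite width, compatible with conjugation, and an element of scale $>1$ whose orbits satisfy a three circles inequality. No manifold structure, field or geometry is assumed. The local field is constructed from the contraction groups of that element, by an argument which is the same in every positive characteristic.
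\end{abstract}
{\footnotesize {\em Classification}: 22D05 (primary), 20E18, 20E32, 20G25, 22E20\\[2mm]
{\em Key words}: local field, positive characteristic, contraction group, scale, simple group, filtration, finite width, restricted Lie algebra, Hilbert's fifth problem}\vspace{4mm}

\begin{center}
{\bf\Large Introduction}
\end{center}
Let $\cS$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups. A member of $\cS$ is called \emph{algebraic} if it is isomorphic to $H(\K)/Z$, where $\K$ is a non-archimedean local field, $H$ is an isotropic, simply connected, absolutely simple $\K$-group and $Z$ is the centre of $H(\K)$. We are concerned with recognizing these groups from their structure as topological groups.

Over $\R$ and $\Q_p$, such questions are settled near the identity: a Gleason metric makes a locally compact group a real Lie group (see \cite{Tao}), and a $p$-valuation of finite rank makes a compact group $p$-adic analytic \cite{Laz}. The corresponding statement fails in positive characteristic. The Nottingham group is not linear, although it has a filtration which behaves like a congruence filtration, and there are even non-linear deformations of the congruence subgroups of $\SL_2(\F_p[[t]])$ \cite{Ers}.

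Contraction groups are a natural source of additional rigidity. Wang \cite{Wan} proved that contractible $p$-adic Lie groups are unipotent algebraic groups. Gl\"ockner \cite{Glo} proved that contractible Lie groups over local fields of positive characteristic are nilpotent, and Gl\"ockner and Willis \cite{GW2} removed the Lie structure from his hypotheses. For simple groups, algebraicity is known if an open subgroup is already linear \cite{CS}. It is also known for boundary-transitive groups of automorphisms of trees whose contraction groups are closed and either torsion-free \cite{CDM} or abelian \cite{CG}. These recognition theorems start from a field or from a tree. Ours starts from inequalities.\\[2.5mm]
Let $G_1\supseteq G_2\supseteq\cdots$ be compact open subgroups of $G$ with trivial intersection, and write $\nu(x):=\sup\{n\colon x\in G_n\}$ for $x\in G_1$. We speak of a \emph{Lie filtration} if
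\begin{itemize}
\item[(F1)] $[G_m,G_n]\sub G_{m+n}$ for all $m,n\in\N$;
\item[(F2)] the indices $[G_n:G_{n+1}]$ are bounded;
\item[(F3)] for each $h\in G$ there is $c\in\N$ such that $hG_{n+c}h^{-1}\sub G_n$ for all $n$.
\end{itemize}
An element $g\in G$ is called \emph{concave} if there is a constant $c$ such that, for any given $k,l\in\N$,
\begin{equation}\label{conc}
\nu(x)\;\geq\;\frac{l\,\nu(g^kxg^{-k})+k\,\nu(g^{-l}xg^{l})}{k+l}\,-\,c
\end{equation}
for all $x$ sufficiently close to $1$. In terms of $\|x\|:=2^{-\nu(x)}$, condition (F1) is the commutator estimate $\|[x,y]\|\leq\|x\|\,\|y\|$ on which the nilpotency proof in \cite{Glo} rests, (F2) expresses finite dimension, and (\ref{conc}) has the form of Hadamard's three circles inequality. Recall that the \emph{scale} $s(g)$ is the least value of $[gCg^{-1}:C\cap gCg^{-1}]$ for compact open subgroups $C$ \cite{Wil}.\\[3.5mm]
{\bf Theorem A.}\, \emph{A group $G\in\cS$ is algebraic if and only if it admits a Lie filtration for which some element of scale $>1$ is concave.}\\[3.5mm]
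The hypotheses do not mention a prime. Nothing is assumed about the rank, the structure of the contraction groups or the Levi subgroup of the concave element, and characteristics $2$ and $3$ are included. Simplicity cannot be omitted (Example~\ref{nott}). We do not prove that closedness of a non-trivial contraction group alone forces $G$ to be algebraic, and we do not know whether concavity is redundant; see Section~\ref{secex}.

Theorem~A is deduced from a result on representations of infinite dimension over $\F_p$. The terminology is explained in {\bf\ref{valued}} and {\bf\ref{graded}}.\\[3.5mm]
{\bf Theorem B.}\, \emph{Let $G\in\cS$ and let $g\in G$ have scale $>1$. If $G$ has a module of finite width over $\F_p$ which is graded by $g$, with at least one non-zero slope, then $G$ is algebraic.}\\[3.5mm]
The difficulty is that a module as in Theorem~B comes without useful scalars: on the summands of non-zero slope, $g$ defines vector space structures over $\Lau{t}$, but $G$ need not respect them. In Section~\ref{secap} we show that, on suitable subquotients, it respects them asymptotically. This suffices to construct a restricted Lie algebra $L$ of operators (Section~\ref{seclie}). The main step is taken in Section~\ref{secfin}. After extending scalars to a large valued field, we find an automorphism for which the flag of slopes and its image are opposite up to a finite, non-zero defect. This yields a subalgebra of finite codimension in $L$ stabilizing a proper subspace of finite codimension, and hence, because we are in characteristic $p$, a finite-dimensional representation of $L$. The local field is then found in the centre of the associative algebra generated by $L$ (Section~\ref{secfield}). Only there, and in Section~\ref{secfin}, does one see why the Nottingham group cannot interfere: contraction groups act trivially on that centre.

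The extremal valuation in Lemma~\ref{extremal} is an ultrametric version of Barabanov's extremal norm \cite{Bar}. The comparison of flags is modelled on the Birkhoff decomposition of loop groups. The passage from linear growth to polynomial identities has algebraic precedents in \cite{SSW} and \cite{MZ}, which we do not use. The last step of the proof relies on \cite{CRW} and \cite{CS}, and thereby on Pink's work on compact linear groups.

\section{General conventions and facts}
We write $n\to0$ in $\Zh$ if the integer $n$ is eventually divisible by each positive integer. The letter $c$ denotes constants, which may change from line to line.

\begin{numba}\label{tidy}
{\bf Contraction groups.}
Let $\alpha$ be an automorphism of a metrizable, totally disconnected locally compact group. Let $U^\pm$ be the group of all $x$ with $\alpha^{\pm n}(x)\to1$ as $n\to\infty$, and $M$ the group of all $x$ with relatively compact two-sided orbit. Suppose that $U^+\cap M=\{1\}$. Then $U^\pm$ are closed, and the product map from $U^-\times M\times U^+$ is a homeomorphism onto an open set. Moreover, there are arbitrarily small compact open subgroups $C$ such that
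\[
C=C^-C^0C^+=C^+C^0C^-,\qquad \alpha(C^0)=C^0,\qquad \alpha^{\pm1}(C^\pm)\sub C^\pm,
\]
where $C^\pm:=C\cap U^\pm$ and $C^0:=C\cap M$ (see \cite[Section~3]{BW} and \cite{BGT}). It follows that $\alpha^n\to{\rm id}$ uniformly on $C^0$ as $n\to0$ in $\Zh$. We also use the formula $s(\alpha^k)=s(\alpha)^k$ for $k\in\N$ \cite{Wil}.

An abelian, totally disconnected, locally compact contraction group of exponent $p$ is a locally compact vector space over $\Lau{\alpha}$, and hence has finite dimension. A torsion-free one is a finite product of $\alpha$-stable groups of the form $\Q_p^d$ (see \cite[Theorem~B]{GW1} and \cite{Wan}).
\end{numba}

\begin{numba}\label{simple}
{\bf Simple groups.}
A subgroup is \emph{locally normal} if its normalizer is open. The \emph{structure lattice} consists of the closed locally normal subgroups, where two are identified if they have a common open subgroup. A group is \emph{linear} if it has a faithful continuous representation of finite dimension over a local field. For $G\in\cS$, the following is known.
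\begin{itemize}
\item[(a)] No element $\neq1$ has an open centralizer, and no locally normal subgroup $\neq\{1\}$ is soluble \cite[Theorem~A]{CRW}.
\item[(b)] If the structure lattice has a minimal non-zero element, then either each non-trivial closed locally normal subgroup is open, or $G$ is of \emph{atomic type}. In the latter case there is a continuous homomorphism $S\to G$, where $S\in\cS$ is not of atomic type, whose image is a proper dense subgroup containing a representative of that minimal element \cite[Theorems~B and~F]{CRW}.
\item[(c)] If $G$ has a linear open subgroup, then $G$ is algebraic \cite[Corollary~1.4]{CS}. If $G$ is algebraic, then each continuous homomorphism from $G$ to a locally compact group has closed image \cite[Proposition~2.1]{CS}.
\end{itemize}
\end{numba}

\begin{numba}\label{valued}
{\bf Modules of finite width.}
A \emph{valued group} is an abelian group $V$ with a function $\nu\colon V\to\R\cup\{\infty\}$, infinite only at $0$, such that $\nu(v-w)\geq\min\{\nu(v),\nu(w)\}$ and $V$ is complete. We always require \emph{finite width}: the subgroups $V[j]:=\{v\colon\nu(v)\geq j\}$ satisfy $\sup_j\,[V[j]:V[j+1]]<\infty$. Hence they are compact and open. If $pV=0$, we speak of a \emph{valued space}; it has an orthogonal topological basis over $\F_p$. Valuations are \emph{equivalent} if their difference is bounded.

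An additive map $r$ is \emph{bounded} if $\nu(r):=\inf_{v\neq0}(\nu(rv)-\nu(v))>-\infty$. Limits of operators refer to this valuation. A \emph{module} for a topological group is a valued group on which the group acts by bounded operators in such a way that $\nu(h-1)\to\infty$ as $h\to1$. The Pontryagin dual $V^*$ of a module over $\F_p$ is a module, with $\nu(\phi):=-\sup\{\nu(v)\colon\phi(v)\neq0\}$.
\end{numba}

\begin{numba}\label{window}
{\bf Windows.}
Let $(j_i)_{i\in\N}$ be real numbers and $\omega$ a free ultrafilter on $\N$. The \emph{window} $V^\omega$ of $V$ along $(j_i)$ consists of the sequences $(v_i)$ for which $\nu(v_i)-j_i$ is bounded below, modulo those on which the valuation $\lim_\omega(\nu(v_i)-j_i)$ is infinite. It is a valued group; completeness follows by a diagonal argument. Bounded operators act on it without decrease of their valuation, so that a window of a module is a module. A closed subgroup $S$ gives a closed subgroup $S^\omega$ with $V^\omega/S^\omega=(V/S)^\omega$. The dual of $V^\omega$ is the window of $V^*$ along $(-j_i)$. We call a window \emph{deep} if $j_i\to\infty$, and \emph{high} if $j_i\to-\infty$.
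\end{numba}

\begin{numba}\label{graded}
{\bf Gradings.}
A module $V$ over $\F_p$ is \emph{graded} by the group element $g$ if, for an equivalent valuation, it is a finite orthogonal sum of $g$-stable subspaces $V_\mu$ ($\mu\in\R$) such that
\[
\nu(gv)=\nu(v)+\mu\quad\mbox{for all $v\in V_\mu$.}
\]
We always use such a valuation. The $\mu$ with $V_\mu\neq0$ are the \emph{slopes}. We put $V^+:=V_{>0}$, $V^-:=V_{<0}$ and $V^\sh:=V^+\oplus V^-$, with projections $\pi_\mu$, $\pi^\pm$, $\pi^\sh$. The space $V^\pm$ has finite dimension over $\Lau{g^{\pm1}}$, and we put $d(V):=\dim V^++\dim V^-$. The dimension of $V_\mu$, $\mu\neq0$, is determined by the index of $g^{\pm1}V_\mu[j]$ in $V_\mu[j]$; hence it is unchanged in windows. Since $g$ permutes the finite sets $V_0[j]/V_0[j+r]$, whose size is bounded in terms of $r$,
\begin{equation}\label{gzero}
g^n\to1\quad\mbox{on $V_0$ as $n\to0$ in $\Zh$.}
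\end{equation}
A bounded operator $r$ is the sum of its components $r_\delta$ of \emph{degree} $\delta$, which map $V_\mu$ to $V_{\mu+\delta}$. We have $\nu(r)=\min_\delta\nu(r_\delta)$ and $\nu(gr_\delta g^{-1})=\nu(r_\delta)+\delta$.
\end{numba}

\section{From a filtration to a graded module}
\begin{prop}\label{getmod}
Let $G\in\cS$ have a Lie filtration and a concave element $g$ with $s(g)>1$. Then $G$ is linear over some $\Q_p$, or $G$ has a module $V$ over some $\F_p$ which is graded by $g$, with $V^\sh\neq0$.
\end{prop}
\begin{proof}
\emph{Step 1: A first module.} Let $I$ be the group of sequences $(x_i)$ in $G_1$ for which $\nu(x_i)-i$ is bounded below, modulo those on which $\lim_\omega(\nu(x_i)-i)$ is infinite. By (F1) it is abelian, and by (F2) it is a valued group. By (F3) and (F1), conjugation makes it a $G$-module.

For $0\neq v\in I$ put $f_v(k):=\nu(g^kv)$. By (\ref{conc}), the least concave majorant $\hat f_v$ of $f_v$ satisfies $f_v\leq\hat f_v\leq f_v+c$, with $c$ independent of $v$. If the orbit of $v$ is relatively compact, then $\hat f_v$ is bounded below and thus constant. Therefore {\bf\ref{tidy}} applies to $g$ acting on $I$. The index of $I[0]\cap g^kI[0]$ in $g^kI[0]$ is the limit of the corresponding indices for the groups $G_i$, and so is at least $s(g)^k$. Hence $g$ stabilizes no compact open subgroup of $I$, and one of the two contraction groups $I^\pm$ is non-trivial.\\[2mm]
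\emph{Step 2: The torsion-free case.} Suppose that $I^+$ and $I^-$ are torsion-free, and say $I^+\neq0$. Choose a non-zero continuous homomorphism $\psi\colon I^+\to\Q_p$. Extend it to an open subgroup of $I$ by means of the product decomposition in {\bf\ref{tidy}}, and then to $I$ by divisibility. As $g^{-1}$ is bounded and $g$ contracts $\Q_p^d$ exponentially, there is $\ve>0$ such that
\begin{equation}\label{hoel}
|\psi(v)|_p\leq c\,p^{-\ve j}\quad\mbox{for all $j\geq0$ and $v\in I[j]$.}
\end{equation}
The homomorphisms satisfying (\ref{hoel}) for some $c$ form a $G$-stable $\Q_p$-vector space $\Phi$. Since $I/I[0]$ is a torsion group, $r$ independent elements of $\Phi$ map $I[0]$ onto a lattice in $\Q_p^r$. Thus $[I[0]:I[j]]\geq p^{r\ve j-c}$, and finite width bounds $r$. The action of $G$ on $\Phi$ is continuous, and $g$ does not fix $\psi$. As $G$ is topologically simple, it is linear.\\[2mm]
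\emph{Step 3: The torsion case.} Otherwise, for some prime $p$, the submodule $V:=\{v\in I\colon pv=0\}$ has a non-trivial contraction group for $g$ or $g^{-1}$. Let $V^\pm$ be these two contraction groups and $V_0$ the group of vectors with relatively compact orbit. By {\bf\ref{tidy}}, $V^-\oplus V_0\oplus V^+$ is open in $V$.

For $0\neq v\in V^+$, the function $\hat f_v$ is increasing. With $\lambda(v):=\lim_{k\to\infty}f_v(k)/k$, we have $f_v(k+l)\geq f_v(k)+\lambda(v)l-c$ for $l\geq0$. The valuation $\inf_{k\geq0}\nu(g^kv)$ on $V^+$ is equivalent to $\nu$. The element $g$ acts nilpotently on its layers of length one, which have bounded dimension. Hence $\lambda(v)>0$. The sets $\{v\colon\lambda(v)\geq\lambda\}$ form a finite flag of $\Lau{g}$-subspaces. Split this flag as $V^+=\bigoplus X_\lambda$, so that $\lambda(v)=\lambda$ for $0\neq v\in X_\lambda$.

Let $\ve>0$, and let $v$ range over a compact subset of $X_\lambda\setminus\{0\}$ which meets all non-zero orbits. For each $v$ there is $K$ with $f_v(K)-f_v(0)+c\leq(\lambda+\ve)K$, and the same $K$ works near $v$. Beyond $K$, the slopes of $\hat f_v$ lie in $[\lambda,\lambda+\ve]$. By compactness,
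\[
|\nu(g^lv)-\nu(v)-\lambda l|\leq c+\ve l
\]
for all $l\geq0$ and all sufficiently small $v\in X_\lambda$. So in each deep window,
\begin{equation}\label{exact}
|\nu(g^lv)-\nu(v)-\lambda l|\leq c\quad\mbox{for $0\neq v\in X_\lambda^\omega$ and $l\in\Z$.}
\end{equation}
The same argument gives summands $X_\lambda$ of $V^-$ with $\lambda<0$, and (\ref{exact}) holds for $X_0:=V_0$.

The projections onto the $X_\lambda$ are bounded on a neighbourhood of $0$. For otherwise a suitable deep window would contain a non-trivial relation $\sum v_\lambda=0$ with $v_\lambda\in X_\lambda^\omega$, contrary to (\ref{exact}). Thus a deep window of $V$ is the direct sum of the non-zero spaces $X_\lambda^\omega$, with bounded projections. It is graded with respect to the equivalent valuation $\min_\lambda\inf_{l\in\Z}(\nu(g^lv_\lambda)-\lambda l)$.
\end{proof}

\section{Minimal modules are almost periodic}\label{secap}
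\begin{numba}\label{setting}
Let $G$ and $g$ be as in Theorem~B, and let $\alpha$ be conjugation by $g$. The given module is faithful, as $g$ acts non-trivially. In any graded module, $x-1$ has only components of positive degree if $x\in U^+$, of negative degree if $x\in U^-$, and of degree $0$ if $x\in M$. Hence $U^+\cap M=\{1\}$. We fix $C$ as in {\bf\ref{tidy}} and put
\[
O:=\langle C,g\rangle,\qquad T:=\overline{\langle U^+,U^-\rangle}.
\]
Then $T$ is normal in the open subgroup $O=TC^0\langle g\rangle$, and $T\neq\{1\}$ because $s(g)>1$.

Until the end of Section~\ref{secfield}, modules are graded $O$-modules and submodules are closed and graded. We take $\nu$ to be $C^0$-invariant. We call $V$ \emph{irreducible} if its only submodules are $0$ and $V$. We call $V$ \emph{minimal} if $d(V)>0$ and neither $V$ nor any iterated window of $V$ has a submodule $S$ with $0<d(S)<d(V)$. Windows and duals of minimal modules are minimal.
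\end{numba}
Our aim is the following result, whose proof ends in Section~\ref{secfield}.
\begin{thm}\label{linear}
If $V$ is minimal and irreducible, then $T$ has a continuous finite-dimensional representation over $\Lau{t}$ with the same kernel as its action on $V$.
\end{thm}
We start with subspaces that are only invariant under $g^{-1}$.
\begin{la}\label{germ}
Let $S$ be a closed subspace of a module $V$ with $g^{-1}S\sub S$. Let $S^\pm$ be the largest $\Lau{g^{\pm1}}$-subspace of $S\cap V^\pm$.
\begin{itemize}
\item[\rm(a)] In a deep window, $S^\omega$ is graded and $g$-stable, and $\dim(S^\omega)^+=\dim S^+$.
\item[\rm(b)] If $\pi^+S=S^+$, then $S=S^+\oplus(S\cap V_0)\oplus(S\cap V^-)$ and $S\cap V_0$ is $g$-stable. In a high window, $S^\omega$ is then graded and $g$-stable, and $\dim(S^\omega)^-=\dim S^-$.
\end{itemize}
\end{la}
\begin{proof}
For $s\in S\cap V_{\leq0}$, (\ref{gzero}) gives $g^{-n!}s\to\pi_0s$ and $g^{1-n!}s\to g\pi_0s$. So $S\cap V_{\leq0}$ is the sum of the $g$-stable space $S\cap V_0$ and of $S\cap V^-$. The latter is a closed $\F_p[[g^{-1}]]$-submodule of $V^-$. Hence it is open in its linear span, and it is the sum of $S^-$ and a compact subgroup.

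Next, $\pi^+s\in S^+$ for all small $s\in S$. If not, there are $s_i\to0$ in $S$ such that $\pi^+s_i$ is a non-zero element of a fixed linear complement $X$ of $S^+$. For suitable $k_i\to\infty$, a subsequence of $g^{-k_i}s_i$ converges to some $0\neq x\in X$. Then $g^lx\in S$ for all $l\in\Z$, whence $x\in S^+$, a contradiction.

It remains to see that a linear subspace $X$ of $V^\pm$ becomes graded, of the same dimension, in a deep or high window. Choose a basis of $X$ in echelon form, so that the components of least $|\mu|$ (in the deep case) or of greatest $|\mu|$ (in the high case) are independent. The remaining components are negligible in the window, so that $X$ has the same window as the span of these homogeneous vectors.
\end{proof}
Now let $V$ be minimal. Replacing $g$ by $g^{-1}$ if necessary, we assume that the largest slope $\kappa$ is positive. Put $W:=V_\kappa$ and $e:=\pi_\kappa$. Then $U^+$ fixes $W$ pointwise, and $eu=e$ for $u\in U^-$. Let $R$ be the algebra of operators generated by $O$ and the $\pi_\mu$, and put $A:=\pi^\sh R\pi^\sh$.
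\begin{la}\label{gen}
If $0\neq W_1\sub W$ is a closed subspace stable under $C^0\langle g\rangle$, then the closed span $S$ of $CW_1$ contains $V^\sh$. In particular, $W_1=W$.
\end{la}
\begin{proof}
Since $CW_1=C^-W_1$, we have $g^{-1}S\sub S$ and $eS=W_1$. By Lemma~\ref{germ}(a), a deep window of $S$ is a submodule, with $d>0$. Minimality gives $S^+=V^+$. Now part (b) applies to a high window and gives $S^-=V^-$.
\end{proof}
\begin{la}\label{unif}
There is a finite set $F\sub C$ such that the map
\[
\beta\colon W^F\to V^\sh,\qquad(w_h)_{h\in F}\mapsto\textstyle\sum_h\pi^\sh hw_h
\]
has a bounded linear section $\sigma$, and the map $\iota\colon V^\sh\to W^F$, $v\mapsto(ehv)_{h\in F}$ satisfies $|\nu(\iota v)-\nu(v)|\leq c$.
\end{la}
\begin{proof}
Let $F_1\sub F_2\sub\cdots$ be finite sets with dense union in $C$. We claim that, for some $i$,
\[
V^\sh[j]\sub\textstyle\sum_{h\in F_i}\pi^\sh hW[j-i]+V^\sh[j+1]\quad\mbox{for all $j$.}
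\]
Otherwise there are $j_i$ and characters of $V^\sh$ which vanish on the right hand side for $j=j_i$, but not on the left. Their limit is a non-zero continuous character of $(V^\omega)^\sh$ which vanishes on $\pi^\sh CW^\omega$. This contradicts Lemma~\ref{gen} for $V^\omega$. By successive approximation each $v$ has a preimage of valuation $\geq\nu(v)-c$, and we define $\sigma$ on an orthogonal basis.

If no $F_i$ works for $\iota$, then some window contains $0\neq v\in(V^\omega)^\sh$ with $eCv=0$. This contradicts Lemma~\ref{gen} for the dual of $V^\omega$ and the element $g^{-1}$.
\end{proof}
\begin{la}\label{aptop}
For each $b\in eRe$, we have $g^nbg^{-n}\to b$ as $n\to0$ in $\Zh$.
\end{la}
\begin{proof}
Otherwise there are $n_i\to0$ in $\Zh$ and $0\neq w_i\in W$ with
\[
\nu(bg^{n_i}w_i-g^{n_i}bw_i)\leq\nu(w_i)+\kappa n_i+c .
\]
Let $V'$ and $V''$ be the windows along $\nu(w_i)$ and $\nu(w_i)+\kappa n_i$. The operators $g^{n_i}$ induce an isometry $\theta\colon W'\to W''$ which does not commute with $b$. It commutes with $g$ and, by {\bf\ref{tidy}}, with $C^0$. Let $\Theta\sub V'\oplus V''$ be its graph and $\Gamma$ the closed span of $C\Theta$. As before, $g^{-1}\Gamma\sub\Gamma$ and $e\Gamma=\Theta$. We obtain a contradiction by showing that $\Gamma$ is a submodule.

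Put $m:=\dim V^+$. A deep window of $\Gamma$ is a submodule. The closure of its projection to the first summand is a submodule with $d>0$. By minimality and Lemma~\ref{germ}(a), $\dim\Gamma^+\geq m$. The same argument, with $g^{-1}$ in place of $g$, applies to the annihilator of $\Theta$ in $(W'\oplus W'')^*$. Its $C$-translates annihilate $\Gamma$, and their closed span contains a subspace of $(V'^+\oplus V''^+)^*$ of dimension $\geq m$. Since $V'^+\oplus V''^+$ has dimension $2m$, it follows that $\pi^+\Gamma=\Gamma^+$.

By Lemma~\ref{germ}(b), $\Gamma$ is the sum of its $g$-stable part of slope $0$ and of $\pi^\sh\Gamma$. For $(v',v'')\in\pi^\sh\Gamma$ we have $\theta\iota v'=\iota v''$, so that $|\nu(v')-\nu(v'')|\leq c$. Each $v'\in V'^\sh$ occurs, because $\beta$ is onto. Thus $\pi^\sh\Gamma$ is the graph of a bounded injective map commuting with $g^{-1}$. It commutes with $g$ as well, and the preceding estimate shows that it preserves slopes.
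\end{proof}
\begin{prop}\label{ap}
After multiplying $\nu$ by a positive constant, all slopes are integers. For $N$ divisible by the non-zero slopes, let $t_N$ be the operator on $V^\sh$ which equals $g^{N/\mu}$ on $V_\mu$. Then
\[
t_N\,r\,t_N^{-1}\to r\quad\mbox{as $N\to0$ in $\Zh$, for each $r\in A$.}
\]
\end{prop}
\begin{proof}
Put $z_n:=\beta g^n\sigma$. Write $\approx$ if the difference of two operators, depending on $n$, has valuation $\kappa n+\ell(n)$ with $\ell(n)\to\infty$ as $n\to0$ in $\Zh$. For $r\in A$, the entries of the matrix $\iota r\beta$ lie in $eRe$. Lemma~\ref{aptop} gives
\[
\iota rz_n\approx g^n\iota r\beta\sigma=g^n\iota r,\qquad\iota z_nr\approx g^n\iota\beta\sigma r=g^n\iota r .
\]
Hence $z_nr\approx rz_n$, and we may replace $z_n$ by its component of degree $0$. From $\iota z_n\approx g^n\iota$ we also obtain $|\nu(z_nv)-\nu(v)-\kappa n|\leq c$ for sufficiently divisible $n$, and
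\[
\nu(z_nz_{n'}-z_{n+n'})-\kappa(n+n')\to\infty\quad\mbox{as $n,n'\to0$ in $\Zh$.}
\]
As $z_0=1$, the $z_n$ are invertible for $n$ in some subgroup $n_0\Z$. On $V_\mu$, $\mu\neq0$, the operator $z_n$ multiplies Haar measure by $p^{-k(n)}$ for an integer $k(n)$. This integer is additive in $n\in n_0\Z$, for suitable $n_0$, and differs from $\kappa n\dim(V_\mu)/|\mu|$ by a bounded amount. So $\mu/\kappa$ is rational, which proves the first claim.

It remains to show that $y_n:=z_nt_{\kappa n}^{-1}\to1$. The $y_n^{\pm1}$ are uniformly bounded. Fix a large $\ell$, and let $\equiv$ denote congruence modulo operators of valuation $\geq\ell$. For $n,n'$ in a suitable subgroup $n_1\Z$ we have $gy_ng^{-1}\equiv y_n$. Conjugation by powers of $g$, or by $t_N$, is isometric on operators of degree $0$. Hence $y_n$ commutes with all of these modulo $\equiv$, and after shrinking the subgroup we have $y_{n+n'}\equiv y_ny_{n'}$. Now $V^\sh$ has an orthogonal basis consisting of finitely many $g$-orbits. Therefore the $y_n$ fall into finitely many classes modulo $\equiv$. If $y_n\equiv y_{n'}$ with $n\neq n'$, then $\nu(y_m-1)\geq\ell-c$ for $m=n-n'$, and hence for all multiples $m$ of $n-n'$.
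\end{proof}

\section{The Lie algebra of a minimal module}\label{seclie}
From now on, $V$ is minimal and irreducible, with integral slopes, and $T$ acts non-trivially on $V$; otherwise Theorem~\ref{linear} is obvious. By irreducibility, $RV^\sh$ is dense in $V$, and $\pi^\sh R$ annihilates no non-zero vector. Hence
\begin{equation}\label{nondeg}
\pi^\sh RrR\pi^\sh\neq0\quad\mbox{for each bounded operator $r\neq0$.}
\end{equation}
We let $N\to0$ in $\Zh$ through positive integers, and write $r_N\sim r'_N$ if $\nu(r_N-r_N')-N\to\infty$.

An \emph{expression} for $X\in R$ is a formula $X=\sum a_ib_i$ with $a_i\in R\pi^\sh$ and $b_i\in\pi^\sh R$. We associate with it the operators $\xi(N):=\sum a_it_Nb_i$. By Proposition~\ref{ap}, if $\xi$ and $\eta$ come from expressions for $X$ and $Y$, then $\xi(N/2)\eta(N/2)\sim\zeta(N)$ for an expression $\zeta$ for $XY$; similarly for longer products. If $X\in R$ is homogeneous of degree $\delta\neq0$, then it has an expression. By Proposition~\ref{ap} and (\ref{gzero}), each homogeneous expression for it satisfies
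\begin{equation}\label{shift}
\xi(N)\;\sim\;t_N\pi^\sh X+\pi_0Xt_N\;\sim\;g^{N/\delta}Xg^{-N/\delta}.
\end{equation}

Let $L$ be the set of all $X\in R$ which have an expression such that $\xi(N)\sim h_N-1$ for suitable $h_N\in C$ tending to $1$. Using $h_Nh'_N$, $[h_{N/2},h'_{N/2}]$ and $h_{N/p}^p$, we see that $L$ is closed under sums, commutators and $p$-th powers. It is also stable under conjugation by $O$.

For $\delta>0$, let $U_\delta$ be the group of all $x\in U^+$ such that $x_\ve=0$ for $0<\ve<\delta$. The map $x\mapsto x_\delta$ is a continuous equivariant homomorphism on $U_\delta$, with kernel $U_{\delta+1}$. By {\bf\ref{tidy}}, its image $L_\delta$ has finite dimension over $\Lau{\alpha}$. Thus $L_\delta$ is a valued space for the operator valuation. We define $L_\delta$ for $\delta<0$ in the same way, using $U^-$.
\begin{la}\label{lie}
$L$ is graded, and its component of degree $\delta\neq0$ is $L_\delta$. Some $L_\delta$ with $\delta\neq0$ is non-zero.
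\end{la}
\begin{proof}
For $x\in U_\delta$, take $h_N:=\alpha^{N/\delta}(x)$. The components of degree $>\delta$ are negligible, and (\ref{shift}) shows that $x_\delta\in L$. The last claim holds because $T$ acts non-trivially.

Let $X\in L$, and write $h_N=u_Nm_Nx_N$ according to $C=C^-C^0C^+$. The three factors tend to $1$. The operators $u_N-1$, $m_N-1$ and $x_N-1$ have negative, zero and positive degrees. If $a>0$ is the least of their valuations, then their sum has valuation $a$ and differs from $h_N-1$ by terms of valuation $\geq2a$. So $a\geq N-c$, and $x_N-1$ is equivalent under $\sim$ to the part of $\xi(N)$ of positive degree. In particular $X_{>0}\in L$, and likewise $X_{<0},X_0\in L$.

We now assume that $X=X_{\geq\delta}$ is represented by elements $x_N\in U_\delta$, where $\delta\geq1$, and argue by descending induction on $\delta$. By (\ref{shift}), the degree $\delta$ component of $\alpha^{-N/\delta}(x_N)$ converges to $X_\delta$. Hence $X_\delta\in L_\delta$, and after subtracting it we may assume that $X_\delta=0$. Each small element $Y\in L_\delta$ equals $y_\delta$ for some $y\in U_\delta$ with $\nu(y-1)\geq\nu(Y)-c$: lift a lattice of $L_\delta$ to a compact set and apply positive powers of $\alpha$. Dividing $x_N$ by such a lift of its component of degree $\delta$, we obtain representatives in $U_{\delta+1}$. This completes the induction. Negative degrees are treated in the same way.
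\end{proof}

\section{A finite-dimensional representation}\label{secfin}
Let $\F$ be an algebraic closure of $\F_p$ and $\Omega:=\F(\!(s^\R)\!)$ the field of Hahn series. It is complete and algebraically closed, and $s^w$ has valuation $w$. For a valued space $X$, let $X_\Omega$ be the completion of $\Omega\otimes_{\F_p}X$. Bounded operators extend to $X_\Omega$. Let $E\sub R$ be the unital algebra generated by $L$. In this section we prove:
\begin{prop}\label{findim}
There is a continuous linear functional $\phi\neq0$ on $V_\Omega$ such that $\phi E$ spans a finite-dimensional $\Omega$-vector space.
\end{prop}
We first adjust the valuation. Let $\rho\in\R$. We use two kinds of \emph{letters}: the components $x_\delta$ with $x\in C^+\cup C^-$ and $\delta\neq0$, of \emph{weight} $\rho|\delta|$; and the operators $g^jm\pi_\mu$ with $j\in\Z$ and $m\in C^0$, of weight $j\mu$. A \emph{word} is a product of letters, and its weight $\wt_\rho$ is the sum of their weights. The words span $R$. Call $\rho$ \emph{admissible} if $\nu(w)-\wt_\rho(w)$ is bounded below on the set of words. Some $\rho_0$ is admissible, because $C^\pm$ are compact.
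\begin{la}\label{extremal}
There is a largest admissible $\rho$.
\end{la}
\begin{proof}
For admissible $\rho\geq\rho_0$, the formula $\nu_\rho(v):=\inf_w(\nu(wv)-\wt_\rho(w))$ defines an equivalent valuation with $\nu_\rho(w)\geq\wt_\rho(w)$ for all words. With respect to $\nu_\rho$, the grading is still orthogonal, $g$ has the same exact slopes, and $C^0$ acts isometrically. In the following, constants do not depend on $\rho$.

By Lemma~\ref{gen}, the $\F_p[[g]]$-module generated by $C^0v$ is a lattice in $W$ if $0\neq v\in W$. This lattice is locally constant in $v$. By compactness and homogeneity, it contains $W[\nu(v)+c]$. Hence $\nu_\rho(v')-\nu_\rho(v)\geq\nu(v')-\nu(v)-c$ for all non-zero $v,v'\in W$, so that $|\nu_\rho-\nu-b_\rho|\leq c$ on $W$ for some $b_\rho\in\R$. The entries of $\beta$ and $\iota$ are sums of words of weight $\geq-c$. By Lemma~\ref{unif}, the estimate $|\nu_\rho-\nu-b_\rho|\leq c$ extends to $V^\sh$. Thus
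\begin{equation}\label{wordb}
\nu(w)\geq\wt_\rho(w)-c\quad\mbox{for all words $w\in A$.}
\end{equation}
By (\ref{nondeg}), some non-zero word in $A$ contains a letter of the first kind. So the admissible numbers have a finite supremum, and (\ref{wordb}) holds for it. A letter of the first kind does not map $V_0$ to itself. Hence an arbitrary word, restricted to one $V_\mu$, is obtained from a word in $A$ (or the empty word) by adding, at each end, at most one letter of the first kind and an isometry of $V_0$ of weight $0$. The supremum is therefore admissible.
\end{proof}
We fix this $\rho$ and replace $\nu$ by $\nu_\rho$. On $V^\sh$ and on each $L_\delta$, $\delta\neq0$, the valuation takes only finitely many values modulo $\Z$, since $g$ shifts it by integers.

Let $\gr V$ be the direct sum of the quotients $V[j]/\{v\colon\nu(v)>j\}$; we refer to $j$ as the \emph{level}. An operator $r$ with $\nu(r)\geq w$ has a \emph{leading term} $\bar r$ of weight $w$, which raises levels in $\gr V$ by $w$. For $k\in\Z$ put $\cX_k:=\alpha^k(C^+)\cup\alpha^{-k}(C^-)$. If $x\in\cX_k$, then $\nu(x_\delta)\geq(\rho+k)|\delta|$. We let $\bar x_\delta$ be the leading term of this weight, regarding $k$ as part of the data.
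\begin{la}\label{nonnil}
There are arbitrarily long products of terms $\bar x_\delta$, with $x\in\cX_k$ and $\rho+k>0$ in each factor, whose component from $\gr V^\sh$ to $\gr V^\sh$ is non-zero.
\end{la}
\begin{proof}
First allow all $k\in\Z$, and suppose that the component vanishes for all products of length $\geq l$. For products of length $l$ or $l+1$, the weights lie in finitely many classes modulo $\Z$. So the corresponding operators on $V^\sh$ have valuation exceeding their weight by a fixed $\ve>0$. In any word we can move the letters of the second kind to the right end, replacing each $x$ by an element of some $\cX_k$. Apart from boundedly many factors, the resulting product can be cut into pieces of length $l$ or $l+1$ which start and end in $V^\sh$. The valuation of a word with $n$ letters of the first kind thus exceeds its weight by at least $\ve n/(l+1)-c$. Then a number larger than $\rho$ is admissible, a contradiction.

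Given a product with non-zero component, replace each $x\in\cX_k$ by $\alpha^{\pm n}(x)\in\cX_{k+n}$, where $n>0$ is large and sufficiently divisible. By (\ref{shift}) and Proposition~\ref{ap}, the component is multiplied by an invertible operator $\bar t_N$.
\end{proof}
For $x\in\cX_k$ with $\rho+k>0$ and $a\in\F^\times$, define
\[
x(a):=1+\sum_{\delta\neq0}\big(as^{-\rho-k}\big)^{|\delta|}x_\delta,\qquad\bar x(a):=1+\sum_{\delta\neq0}a^{|\delta|}\,\bar x_\delta .
\]
Let $\tau(\lambda)$ be the operator which multiplies vectors of slope $\mu$ by $\lambda^\mu$. Then $x(a)$ is the conjugate of $x$ by some $\tau(\lambda)$ with $\lambda\in\Omega^\times$, and its inverse is $x^{-1}(a)$. For a product $\gamma$ of operators $x(a)$, let $\bar\gamma$ be the corresponding product of the $\bar x(a)$. For $\mu\in\Z$, put
\[
P_\mu(\gamma):=\pi_{\geq\mu}\,\gamma\,\pi_{\geq\mu}\quad\mbox{if $\mu>0$,}\qquad P_\mu(\gamma):=\pi_{<\mu}\,\gamma^{-1}\pi_{<\mu}\quad\mbox{if $\mu\leq0$,}
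\]
considered as operators on the range of the projection. They involve only non-zero slopes. In either case, $P_\mu(\gamma)$ is onto exactly if the sum of the part of slope $<\mu$ and the $\gamma$-image of the part of slope $\geq\mu$ is the whole space.
\begin{la}\label{sing}
For some $\gamma$ and $\mu$, the operator $P_\mu(\bar\gamma)$ on the relevant summand of $\F\otimes\gr V$ is not surjective.
\end{la}
\begin{proof}
We first reduce to finite dimension. Let $\bar R$ be the algebra on $\gr V$ generated by the $\pi_\mu$, the $\bar x_\delta$ and the operators induced by $g^{\pm1}$. Up to powers of $g$, the algebra $\bar A:=\pi^\sh\bar R\pi^\sh$ is generated by projections and by the leading terms of the operators
\[
\pi^\sh x_\delta\pi^\sh\quad\mbox{and}\quad x'_{\delta'}\,g^j\pi_0\,x_\delta\qquad(x,x'\in C^+\cup C^-,\ j\in\Z).
\]
These operators lie in $A$ and have bounded weights. By (\ref{gzero}), they form a totally bounded set, on which the convergence in Proposition~\ref{ap} is uniform. Hence $t:=\bar t_N$ commutes with $\bar A$ for some $N>0$. The space $\gr V^\sh$ is a free $\F_p[t^{\pm1}]$-module of finite rank. Let $\bL$ be an algebraic closure of $\F(t)$, and put
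\[
Y^\sh:=\bL\otimes_{\F_p[t^{\pm1}]}\gr V^\sh,\qquad Y:=\bar R\pi^\sh\otimes_{\bar A}Y^\sh .
\]
Then $\pi^\sh Y=Y^\sh$. The space $\pi_0Y$ is spanned by the images of $Y^\sh$ under the leading terms of the $g^j\pi_0x_\delta$ with $x\in C^+\cup C^-$. There are only finitely many of these, again by total boundedness. So $Y$ has finite dimension over $\bL$.

Let $H\leq\GL(Y)$ be generated by the $\bar x(a)$, now with $a\in\bL$. It is a connected algebraic group \cite[2.2]{Bor}, normalized by the one-parameter group $\tau$. The elements $\bar\gamma$ are Zariski dense in $H$. The algebra generated by $H-1$ contains the $\bar x_\delta$, so that $H$ is not unipotent, by Lemma~\ref{nonnil}.

We claim that $D_\mu(h):=\det P_\mu(h)$ vanishes for some $\mu$ and $h\in H$. Suppose not. Put $H':=H\tau(\bL^\times)$, choose a maximal torus $S$ of $H'$ containing the image of $\tau$, and let $n\in H'$ normalize $S$. Then $nY_{\geq\mu}$ is an $S$-stable complement to $Y_{<\mu}$. The $S$-weights of $Y_{<\mu}$ and $Y_{\geq\mu}$ are distinct, whence $nY_{\geq\mu}=Y_{\geq\mu}$. As this holds for all $\mu$, the element $n$ centralizes $\tau$. So $\tau$ is fixed by the Weyl group, and is central in the quotient of $H'$ by its unipotent radical. Each generator of $H$ is contracted to $1$ by $\tau$ or $\tau^{-1}$, and therefore lies in this radical. This is impossible, since $H$ is not unipotent.

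Thus some $D_\mu$ is non-constant, and $D_\mu(\bar\gamma)\neq1$ for some $\gamma$. Since $P_\mu(\bar\gamma)-1$ strictly raises levels, $D_\mu(\bar\gamma)\in1+t\F[t]$. Hence it is not a unit of $\F[t^{\pm1}]$.
\end{proof}
\begin{la}\label{fred}
Let $X$ be a valued space whose valuation takes finitely many values modulo $\Z$. Let $P=1+\sum a_is^{-w_i}r_i$ be a finite sum with $a_i\in\F$ and $\nu(r_i)\geq w_i>0$. Then $\bar P:=1+\sum a_i\bar r_i$ has finite-dimensional cokernel on $\F\otimes\gr X$. The image of $P$ in $X_\Omega$ is closed and has the same codimension.
\end{la}
\begin{proof}
The operator $\bar P-1$ strictly raises levels, by at most $w:=\max w_i$. So $\bar P$ is injective and maps the part with levels in $[-j,j]$ into the part with levels in $[-j,j+w]$. By finite width, the cokernels of these restrictions have bounded dimension. Hence the cokernel of $\bar P$ has finite dimension.

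An orthogonal basis $(e_n)$ of $X$ gives the orthonormal basis $(s^{-\nu(e_n)}e_n)$ of $X_\Omega$. Using it, extend $\bar P$ to an operator $P_0$ on $X_\Omega$. This is an isometry whose image has an orthogonal complement of the required dimension. The hypothesis on the values gives $\nu(P-P_0)>0$. By the Neumann series, the same subspace is a topological complement to the image of $P$.
\end{proof}
{\bf Proof of Proposition~\ref{findim}.}
Let $\cL$ be the closed $\Omega$-span of $L$ among the bounded operators on $V_\Omega$. It is a graded Lie algebra, closed under $p$-th powers by Jacobson's formula. It is normalized by $O$ and by all $\tau(\lambda)$, and hence by each $x(a)$. Comparison of matrix coefficients shows that the operator valuation on $\Omega\otimes L$ is the tensor product valuation. So $\cL_\delta=(L_\delta)_\Omega$ for $\delta\neq0$.

Choose $\gamma$ and $\mu$ as in Lemma~\ref{sing}, and write $\mathcal V:=V_\Omega$. For $b\in\Z$, put
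\[
B_b:=\mathcal V_{\leq b}\cap\gamma\mathcal V_{\geq b},\qquad\mathfrak a_b:=\cL_{\leq b}\cap\Ad(\gamma)\cL_{\geq b},
\]
and let $B:=\sum_bB_b$ and $\mathfrak a:=\sum_b\mathfrak a_b$. Evidently $\mathfrak a_bB_{b'}\sub B_{b+b'}$, so that $\mathfrak aB\sub B$.

We claim that $B$ and $\mathfrak a$ have finite codimension. By Lemma~\ref{fred}, each $P_b(\gamma)$ has an image of finite codimension. Let $v\in\mathcal V_b$. If $b>0$ and $v=P_b(\gamma)y$, then $\gamma y$ lies in $B_b$ and has component $v$ in slope $b$. If $b\leq0$ and $\pi_{<b}\gamma^{-1}v=-P_b(\gamma)y$, then $v+y$ has these properties. Thus $\pi_bB_b$ has finite codimension in $\mathcal V_b$ for each $b$, which proves the claim for $B$. The degree $\delta$ component of $\Ad(x)$, for $x\in\cX_k$, has valuation $\geq(\rho+k)|\delta|$. So Lemma~\ref{fred} also applies to the operators $P_b(\Ad\gamma)$, and the same argument proves the claim for $\mathfrak a$.

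By Lemmas~\ref{sing} and~\ref{fred}, $\mathcal V_{<\mu}+\gamma\mathcal V_{\geq\mu}$ is a proper closed subspace of finite codimension. It contains $B$. Let $\phi\neq0$ be a continuous functional which vanishes on it. The stabilizer of $B$ in $\cL$ is a restricted subalgebra of finite codimension $q$, and it preserves the finite-dimensional space $(\mathcal V/B)^*$, which contains $\phi$. By the Poincar\'e--Birkhoff--Witt theorem for restricted Lie algebras \cite[Chapter~V, \S7]{Jac}, this space generates an $\cL$-module of dimension at most $p^q\dim(\mathcal V/B)$.\Punkt

\section{The local field}\label{secfield}
Let $Z$ be the centre of the graded algebra $E$. It is graded and normalized by $O$.
\begin{la}\label{centre}
$Z$ consists of operators of degree $0$ and is centralized by $T$. It contains an element $\zeta_0\neq0$ with $\nu(\zeta_0)\geq1$.
\end{la}
\begin{proof}
Proposition~\ref{findim} gives a representation of $\Omega E$ of some finite dimension $n$. Compose it with all automorphisms in the group generated by conjugation with $O$ and with $\tau(\F^\times)$. The common kernel $J$ in $E$ is graded and $O$-stable, and $\phi JV=0$. The closure of $JV$ is thus a proper submodule of $V$, and $J=0$. Next, let $J'$ be the common kernel in $E$ of all composition factors of these representations. It is graded and $O$-stable, and $(J')^n=0$. If $J'\neq0$, then $J'V$ is dense, and so is $(J')^nV$, which is absurd. Hence a family $\mathcal F$ of irreducible representations over $\Omega$, of degree at most $n$, separates the points of $E$.

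A central element of non-zero degree is nilpotent, so that it vanishes in each member of $\mathcal F$. Thus $Z$ lies in degree $0$. For $x\in U^\pm$ and $\zeta\in Z$, the central element $x\zeta x^{-1}-\zeta$ has no component of degree $0$, and so it is zero. Hence $T$ centralizes $Z$.

Let $I\neq0$ be the ideal of $E$ generated by the $L_\delta$ with $\delta\neq0$. Let $n_0$ be the largest degree of a member of $\mathcal F$ which does not vanish on $I$. Let $f$ be a multilinear central polynomial for $n_0\times n_0$ matrices over fields of characteristic $p$; it vanishes on smaller matrices \cite[Chapter~1]{Row}. Its values on $I$ act as scalars in each member of $\mathcal F$, and so lie in $Z$. By Burnside's theorem they are not all zero. Thus
\[
\zeta:=f(aXb,r_2,\ldots,r_l)\neq0
\]
for some $a,b\in E$, $r_i\in I$ and $X\in L_\delta$, $\delta\neq0$. Replacing $X$ by $g^{N/\delta}Xg^{-N/\delta}$, we obtain $\zeta_N\in Z$ with $\nu(\zeta_N)\geq N-c$. By (\ref{nondeg}), $a'\zeta b'\neq0$ for some $a'\in\pi^\sh R$ and $b'\in R\pi^\sh$. By (\ref{shift}) and Proposition~\ref{ap}, $a'\zeta_Nb'\sim t_Na'\zeta b'$. So $\zeta_N\neq0$ eventually.
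\end{proof}
{\bf Proof of Theorem~\ref{linear}.}
The $O$-conjugates of $\zeta_0$ are its $C^0\langle g\rangle$-conjugates, and they have valuation $\geq1$. Their common kernel in $V$ is a proper submodule, and hence zero. The same holds in $V^*$. The non-zero vectors of $V_\mu$, $\mu\neq0$, form a compact set modulo $g$. Moreover, by Proposition~\ref{ap}, the $g$-conjugates of an element of $Z$ form a totally bounded set of operators on $V^\sh$. Hence there is a finite set $\Sigma$ of conjugates of $\zeta_0$ such that
\begin{equation}\label{sigma}
\min_{\eta\in\Sigma}\nu(\eta v)\leq\nu(v)+c\quad(v\in V^\sh),\qquad\sum_{\eta\in\Sigma}\eta V^\sh[j]\supseteq V^\sh[j+c]\quad(j\in\R);
\end{equation}
the second statement is the dual of the first for $V^*$.

The power series ring $B:=\F_p[[\Sigma]]$, with maximal ideal $\cm$, acts on $V$ and commutes with $T$ and $\pi^\sh$. Put $\Lambda:=V^\sh[0]$. By (\ref{sigma}), $\cm^n\Lambda\supseteq V^\sh[cn]$. So $\Lambda$ is finitely generated over $B$, and the length of $\Lambda/\cm^n\Lambda$ grows at most linearly. Thus $\Lambda$ has Krull dimension at most one, and there are $\zeta\in\cm$ and $n\in\N$ with $\cm^n\sub\zeta B+\Ann(\Lambda)$. Since $V^\sh$ has no $\cm$-torsion, $\Ann(\Lambda)$ annihilates $V^\sh$. Now (\ref{sigma}) shows that $\zeta$ maps $V^\sh$ onto itself and that
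\[
\nu(v)+1\leq\nu(\zeta v)\leq\nu(v)+c'\quad\mbox{for $0\neq v\in V^\sh$,}
\]
with a constant $c'$. Hence $V^\sh$ is a finite-dimensional topological vector space over the local field $\K:=\Lau{\zeta}$.

For $v\in V$, define $\tilde v\colon T\to V^\sh$ by $\tilde v(x):=\pi^\sh xv$. The map $v\mapsto\tilde v$ is $\F_p[[\zeta]]$-linear, and it is injective since its kernel is a proper submodule. Let $\tilde V$ be the $\K$-span of its image. Suppose that $\tilde v_1,\ldots,\tilde v_l$ are independent over $\K$. They remain so on a finite subset of $T$. If $f_1,\ldots,f_l\in\F_p[[\zeta]]$ are not all divisible by $\zeta^n$, it follows that $\nu(\sum f_iv_i)\leq c'n+c$, where $c$ depends on the $v_i$ but $c'$ does not. Thus $V[-c]/V[c'n+c+1]$ has at least $p^{ln}$ elements for each $n$, and finite width bounds $l$. So $\tilde V$ has finite dimension over $\K$. The group $T$ acts on it by right translation. This action is $\K$-linear and continuous, and has the same kernel as the action on $V$.\Punkt

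\section{Proofs of Theorems A and B}
\begin{la}\label{locnorm}
If $G\in\cS$ has a non-trivial, closed, locally normal subgroup $T$ which is linear, then $G$ is algebraic.
\end{la}
\begin{proof}
Let $C$ be a compact open subgroup normalizing $T$. By {\bf\ref{simple}}(a), a closed subgroup with a soluble open subgroup is trivial if it is normalized by $C$. Indeed, its intersection with a small open normal subgroup of $C$ is soluble and hence trivial. So the subgroup is discrete, and its elements have open centralizers.

We apply \cite[Theorem~1.1]{CS} to $T$. The locally soluble characteristic subgroup occurring there is trivial. Thus $T$ has an open subgroup $T_0$ with a closed normal subgroup $T_1=M_1\times\cdots\times M_m$, $m\geq1$, such that $T_0/T_1$ has an abelian open subgroup. The compact open subgroups of each $M_i$ are hereditarily just infinite and not virtually abelian (see also \cite[Theorem~2.6]{CS}). For a small open normal subgroup $C'$ of $C$, the closed commutator subgroup $D$ of $C'\cap T$ is therefore a compact open subgroup of $T_1$, and it is normalized by $C$. The structure lattice of $D$ is finite \cite[Lemma~3.6]{CS}. Hence the structure lattice of $G$ has a minimal non-zero element, represented by a compact subgroup $N\sub D$.

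If $G$ is not of atomic type, then $D$ is open by {\bf\ref{simple}}(b), and {\bf\ref{simple}}(c) applies. Suppose that $G$ is of atomic type, and let $S\to G$ be as in {\bf\ref{simple}}(b). This map is injective, and we may assume that its image contains $N$. By the open mapping theorem, the preimage of $N$ is isomorphic to $N$. It is a linear, locally normal subgroup of $S$, and it is locally normal in a group isomorphic to an open subgroup of $D$, so that its structure lattice is finite too. The preceding case shows that $S$ is algebraic. By {\bf\ref{simple}}(c), its image in $G$ is closed, whereas it is proper and dense.
\end{proof}
{\bf Proof of Theorem~B.}
We use the notation of {\bf\ref{setting}}. Each iterated window of the given $G$-module is graded, with the same slopes, and is therefore faithful. Among these modules and their finite chains of $O$-submodules, choose a pair with the greatest possible number of factors $Q$ satisfying $d(Q)>0$. This number is at most $d(V)$. By the choice, each such factor is minimal.

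For such a factor $Q$, let $S$ be the submodule generated by $Q^\sh$, and let $K$ be the largest submodule of $S$ contained in $Q_0$. Then $S/K$ is minimal and irreducible, while $d(K)=d(Q/S)=0$. We thus obtain a finite chain in a faithful module, each factor of which is either minimal and irreducible or has slope $0$ only. On factors of the latter type, $T$ acts trivially.

The elements of $T$ acting trivially on all factors form a nilpotent normal subgroup of $O$, which is trivial by {\bf\ref{simple}}(a). By Theorem~\ref{linear}, $T$ is linear over $\Lau{t}$. Now Lemma~\ref{locnorm} applies.\Punkt\\[3mm]
{\bf Proof of Theorem~A.}
Sufficiency follows from Proposition~\ref{getmod}, {\bf\ref{simple}}(c) and Theorem~B.

Conversely, let $G=H(\K)/Z$ be algebraic, and let $\varpi$ be a uniformizer of $\K$. The adjoint representation identifies $G$ with a closed subgroup of $\GL_d(\K)$. Choose a non-trivial cocharacter $\lambda$ of $H$ over $\K$, and a basis in which it is diagonal, with exponents $\lambda_1,\ldots,\lambda_d$. The groups $G_n:=\{x\in G\colon x\equiv1\bmod\varpi^n\}$ form a Lie filtration. For $g:=\lambda(\varpi)$ and $x$ near $1$,
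\[
\nu(g^kxg^{-k})=\min_{i,j}\big({\rm val}((x-1)_{ij})+k(\lambda_i-\lambda_j)\big),
\]
which is concave in $k$. The contraction group of $g^{-1}$ contains the unipotent radical of a proper parabolic subgroup. It is not relatively compact, whence $s(g)>1$ (see \cite{BW}).\Punkt

\section{Examples and open problems}\label{secex}
The first example shows that Theorem~A has no local proof, and that the passage from $O$ to $T$ in Theorem~\ref{linear} is necessary.
\begin{example}\label{nott}
Let $\K:=\Lau{t}$, let $\mathcal N$ be the Nottingham group of continuous automorphisms $\sigma$ of $\K$ with $\sigma(t)\equiv t\bmod t^2$, and put $G:=\SL_2(\K)\rtimes\mathcal N$. The pairs $(x,\sigma)$ with $x\equiv1\bmod t^n$ and $\sigma(t)\equiv t\bmod t^{n+1}$ form a Lie filtration of this compactly generated group. The element $g:={\rm diag}(t,t^{-1})$ has scale $>1$. It is concave, because the conjugate of $(x,\sigma)$ by $g^k$ has level $\min\{\nu(g^kxg^{-k}),\nu(\sigma)\}$. Each countably based pro-$p$ group embeds in $\mathcal N$ \cite{Cam}. Hence each open subgroup of $G$ contains each finite $p$-group, and none is linear.
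\end{example}
Concavity can be read off from a decomposition of Iwahori type, without reference to any linear structure.
\begin{example}
Let $G\in\cS$ have a Lie filtration, and let $g$ be an element of scale $>1$ with $U^+\cap M=\{1\}$. Suppose that $G_n=G_n^-G_n^0G_n^+$ for all $n$, in the notation of {\bf\ref{tidy}}, and that
\[
\alpha(G_n^+)=G^+_{n+a},\qquad\alpha(G_n^0)=G_n^0,\qquad\alpha^{-1}(G_n^-)=G^-_{n+b}
\]
for fixed $a,b\in\N$. Then $\nu(\alpha^k(umx))=\min\{\nu(u)-kb,\,\nu(m),\,\nu(x)+ka\}$ for $umx$ near $1$. So $g$ is concave and $G$ is algebraic, whatever the groups $U^\pm$ and $M$ may be.
\end{example}
Concavity was used only in Proposition~\ref{getmod}.
\begin{problem}
Is a group in $\cS$ algebraic if it has a Lie filtration and an element of scale $>1$\,?
\end{problem}
By {\bf\ref{setting}}, the hypotheses of Theorem~B force the contraction groups of $g$ to be closed. A converse would show that one non-trivial closed contraction group characterizes the algebraic members of $\cS$.
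\begin{problem}
Let $G\in\cS$, and let $g\in G$ have a closed contraction group which is a non-trivial $p$-group. Does $G$ have a module of finite width which is graded by $g$, with a non-zero slope\,?
\end{problem}

\end{document}
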